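\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand\rdim{\operatorname{rdim}}
\newcommand\rank{\operatorname{rank}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ord{\operatorname{ord}_p}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}

\begin{document}

\title[Representation dimension and the rank of the centre]{Maximal
representation dimension of $p$-groups with centre of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group of order $p^n$ whose centre has rank $r$ has a faithful complex
representation of dimension at most $rp^{\lfloor (n-r)/2\rfloor}$. We find
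all triples $(p,n,r)$ for which this bound is optimal. For the other triples
we find the optimal bound when $p$ and $n-r$ are odd, and determine it up to
a factor of $1+3/p$ in general. This refines a theorem of Cernele,
Kamgarpour and Reichstein. Along the way we show that
$|Z(G)|^2\le [G:Z(G)]$ whenever $(G,Z(G))$ is a Camina pair, which settles
a problem left open by Lewis.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

For a finite group $G$, let $\rdim(G)$ be its representation dimension,
that is, the least degree of a faithful complex character. When $G$ is a
$p$-group, this number is also the essential dimension of $G$ over
$\mathbb{C}$, by a theorem of Karpenko and Merkurjev \cite[Theorem 4.1]{km}.
Cernele, Kamgarpour and Reichstein \cite[Theorem 1]{ckr} computed the
maximum of $\rdim(G)$ over the groups of order $p^n$. Our subject is the
finer invariant
\[
M_p(n,r):=\max\{\rdim(G)\ :\ |G|=p^n,\ \rank Z(G)=r\},
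\qquad 1\le r\le n.
\]

The starting point of \cite{ckr} is the inequality
\begin{equation}\label{e:basic}
M_p(n,r)\le rp^{\lfloor (n-r)/2\rfloor}.
\end{equation}
It is shown there that equality holds for some $r$ which maximizes the right
hand side, unless $(p,n)$ is $(2,5)$, $(2,7)$, or $(p,4)$ with $p$ odd. These
three cases are treated one at a time, and the case $(2,7)$ relies on the
classification of groups of order $128$. More recently, Moret\'o
\cite{moreto} proved that $\rdim(G)\le 3\sqrt{|G|/8}$ for every finite group.
He also characterized, for each $r$, the $p$-groups attaining the bound
\eqref{e:basic} by a condition on their character degrees. His criterion does
not say for which $n$ and $r$ such groups exist.

Throughout the paper we write
\[
m=n-r \qquad\text{and}\qquad k=\lfloor m/2\rfloor .
\]
If $m\le 1$, the groups in question are abelian and $M_p(n,r)=r$. For
$m\ge 2$ the behaviour of $M_p(n,r)$ changes at the threshold $c$ defined in
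the following table.

\begin{center}
\vspace{0.1cm}
\begin{tabular}{|c|c|c|}
\hline
$m$ & $c$ & meaning of $r\le c$\\
\hline
even & $m/2$ & $3r\le n$\\
\hline
odd & $m$ & $2r\le n$\\
\hline
\end{tabular}
\vspace{0.1cm}
\end{center}

\begin{thm}\label{main}
Let $p$ be a prime, $r\ge 1$ and $m=n-r\ge 2$.

\smallskip
(a) $M_p(n,r)=rp^k$ if and only if $r\le c$.

\smallskip
(b) If $r>c$ and both $p$ and $m$ are odd, then
\[ M_p(n,r)=mp^k+r-m. \]

(c) For any $r>c$, write $M_p(n,r)=cp^k+(r-c)+\Delta$. Then
\begin{align*}
p^{\lfloor k/2\rfloor}-1\le \Delta&\le \min(r-c,\,m+2)\,(p^{k-1}-1)
&&\text{if $m$ is even,}\\
0\le \Delta&\le \min(r-c,\,4)\,(p^{k-1}-1) &&\text{if $m$ is odd.}
\end{align*}
\end{thm}

Maximizing over $r$, we recover \cite[Theorem 1]{ckr}, including its
exceptional values, with no appeal to tables of groups; see
\S\ref{ss:recover}. The three exceptions turn out to have one cause, namely
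the failure of the condition $3r\le n$. The bounds in part (c) coincide when
$m\le 3$ and when $(n,r)=(7,3)$. In the remaining cases not covered by (a) and
(b) we do not obtain an exact value. However, (c) always gives
$\Delta\le 3cp^{k-1}$, so it determines $M_p(n,r)$ up to a factor of $1+3/p$,
uniformly in $n$ and $r$.

For even $m$, part (a) rests on a result about Camina pairs. Recall that
$(G,N)$ is a {\em Camina pair} if $N$ is a nontrivial proper normal subgroup
of $G$ and each $x\in G\setminus N$ is conjugate to every element of $xN$.

\begin{thm}\label{t:camina}
If $G$ is a finite group and $(G,Z(G))$ is a Camina pair, then
$|Z(G)|^2\le [G:Z(G)]$.
\end{thm}

Heisenberg groups over finite fields show that this is sharp. When $G/Z(G)$
is abelian, the inequality is due to Macdonald \cite[Theorem 3.2]{mac}. The
general problem was studied by Lewis \cite{lewis}, who showed that $G$ is a
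$p$-group and that $|Z(G)|<[G:Z(G)]^{3/4}$. He obtained the square root bound
when $p=2$ and when $G/Z(G)$ does not have exponent $p$, and left open whether
it always holds.

If $G/Z(G)$ and $Z(G)$ are elementary abelian, our questions become questions
about spaces of alternating forms on $\F_p^m$. In that setting $c$ is a
familiar number: it is the largest dimension of a space whose nonzero members
all have rank $2k$. For even $m$ the upper bound is Chevalley's theorem
applied to the Pfaffian, and for odd $m$ the statement is due to Delsarte and
Goethals \cite{dg}. Our examples come from these known spaces. What is new is
the upper bounds, which hold for groups of any nilpotency class and which also
control the constituents of degree less than $p^k$.

In \S\ref{s:forms} we fix notation and construct the examples.
Theorem~\ref{t:camina} is proved in \S\ref{s:camina}. In \S\ref{s:count} we
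derive two further restrictions on a minimal faithful representation, and in
\S\ref{s:proof} we deduce Theorem~\ref{main}.

\section{Central characters and alternating forms}\label{s:forms}

\subsection{A filtration}\label{ss:filtration}

Let $G$ be a group of order $p^n$ whose centre has rank $r$, where
$m=n-r\ge2$. Let $C=\{z\in Z(G): z^p=1\}$, so that $[G:C]=p^m$. We fix a
primitive $p$th root of unity and use it to identify $C^*=\Hom(C,\F_p)$ with
the character group of $C$. For a subspace $K\subset C^*$, we denote its
annihilator in $C$ by $K^\perp$.

Each $\chi\in\Irr(G)$ lies over a unique $\lambda_\chi\in C^*$, and Frobenius
reciprocity gives
\begin{equation}\label{e:squares}
\sum_{\chi\,:\,\lambda_\chi=\lambda}\chi(1)^2=p^m
\qquad\text{for every }\lambda\in C^*.
\end{equation}
Hence $\chi(1)=p^{k-e(\chi)}$ for an integer $0\le e(\chi)\le k$. Let $D_j$ be
the span of those $\lambda_\chi$ for which $e(\chi)\ge j$. Then
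\[
C^*=D_0\supset D_1\supset\dots\supset D_k\supset D_{k+1}=0.
\]
Put $t_j=\dim D_j/D_{j+1}$, so that $t_0+\dots+t_k=r$. The following formula
is a restatement of a result of Meyer and Reichstein \cite[Theorem 1.2]{mr}.

\begin{lem}\label{l:formula}
$\rdim(G)=\sum_{j=0}^k t_jp^{k-j}=r+\sum_{j=0}^{k-1}t_j(p^{k-j}-1)$.
\end{lem}

\begin{proof}
Every nontrivial normal subgroup of $G$ meets $C$ nontrivially. So a sum of
irreducible characters $\chi$ is faithful if and only if the $\lambda_\chi$
span $C^*$. Building a basis of $D_k$, extending it to $D_{k-1}$, and so on,
we get a faithful character with exactly $t_j$ constituents of degree
$p^{k-j}$ for each $j$. Conversely, for each $j$, a faithful character has at
least $t_0+\dots+t_j$ constituents $\chi$ with $\lambda_\chi\notin D_{j+1}$,
and these have degree at least $p^{k-j}$.
\end{proof}

\subsection{Groups attached to families of forms}\label{ss:groups}

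We use the construction of \cite[\S2]{ckr}, allowing some of the forms to
vanish. Let $V$ and $K$ be $\F_p$-vector spaces of dimensions $m$ and $r$, and
let $a\mapsto\omega_a$ be a linear map from $K$ to the space of alternating
forms on $V$. We regard it as an alternating map
$\omega\colon V\times V\to K^*$ and choose a bilinear map $\beta$ with
$\omega(v,w)=\beta(v,w)-\beta(w,v)$. The rule
\[ (v,t)(w,u)=(v+w,\ t+u+\beta(v,w)) \]
makes $H=V\times K^*$ a group of order $p^n$, in which
$[(v,t),(w,u)]=(0,\omega(v,w))$. If the radicals of the forms $\omega_a$
intersect trivially, then $Z(H)=K^*$, and in particular $Z(H)$ has rank $r$.

\begin{lem}\label{l:degree}
An irreducible character $\chi$ of $H$ lying over $a\in K=(K^*)^*$ has degree
$p^{\rank(\omega_a)/2}$.
\end{lem}

\begin{proof}
Let $R$ be the radical of $\omega_a$ and let $\rho$ afford $\chi$. If
$v\in R$, then $\rho(v,t)$ commutes with $\rho(H)$ and is therefore scalar. If
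$v\notin R$, then $\rho(v,t)$ is conjugate to $\zeta\rho(v,t)$ for some scalar
$\zeta\neq1$, so its trace is zero. Now $\langle\chi,\chi\rangle=1$ reads
$\chi(1)^2|R|=|V|$.
\end{proof}

\subsection{Lower bounds}

\begin{prop}\label{p:lower}
Let $m\ge 2$ and $s=\min(r,c)$. Then $M_p(n,r)\ge sp^k+r-s$. If $m$ is even
and $r>k$, then $M_p(n,r)\ge kp^k+p^{\lfloor k/2\rfloor}+r-k-1$.
\end{prop}

\begin{proof}
Let $E$ be the field with $p^c$ elements, $\Tr$ its trace to $\F_p$, and
$K_0\subset E$ a subspace of dimension $s$. Put $K=K_0\oplus K_1$, where
$\dim K_1=r-s$, and set $\omega_a=0$ for $a\in K_1$. Suppose we can define
$\omega_a$ for $a\in K_0$ so that it has rank $2k$ whenever $a\neq0$ and so
that the radicals intersect trivially. A spanning set of $K$ has at least $r$
elements, of which at least $s$ lie outside $K_1$. Lemma~\ref{l:degree} then
gives $\rdim(H)\ge sp^k+r-s$.

If $m$ is even, we take $V=E\oplus E$ and
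\[ \omega_a\big((x,y),(x',y')\big)=\Tr\big(a(xy'-x'y)\big). \]
This form is non-degenerate for $a\ne0$.

If $m$ is odd and $r\ge2$, we take $V=E$ and use forms of the kind introduced
in \cite{dg}:
\[ \omega_a(x,y)=\Tr\big(a(xy^p-x^py)\big)
=\Tr\big((ax-a^px^{p^2})y^p\big). \]
The radical of $\omega_a$ is defined by the equation $ax=a^px^{p^2}$. For
$a\neq0$ it has at most $p^2$ elements and odd dimension, so $\omega_a$ has
rank $2k$. For a fixed $x\ne0$ the same equation has at most $p$ solutions
$a$. Since $s\ge2$, the radicals intersect trivially.

If $m$ is odd and $r=1$, we use instead the central product of $\Z/p^2\Z$ with
an extraspecial group of order $p^{2k+1}$. It has order $p^n$ and cyclic
centre, and the extraspecial subgroup already has representation dimension
$p^k$. This completes the proof of the first assertion.

For the second, we modify the example for even $m$. Choose an alternating form
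$B$ of rank $2\lfloor k/2\rfloor$ on the $\F_p$-space $E$ and a nonzero linear
form $\phi$ on $K_1$. For $a\in K_1$, now set
$\omega_a((x,y),(x',y'))=\phi(a)B(x,x')$. For $a\in K\setminus K_1$ the form
$\omega_a$ is still non-degenerate. Indeed, if $(x,y)$ is in its radical, then
pairing with the vectors $(0,y')$ gives $x=0$, and pairing with the vectors
$(x',0)$ then gives $y=0$. A spanning set of $K$ has at least $k$ elements
outside $K_1$, at least $k+1$ outside $\ker\phi$, and at least $r$ in all. The
bound follows from Lemma~\ref{l:degree}.
\end{proof}

\section{Camina pairs}\label{s:camina}

We write $[x,y]=x^{-1}y^{-1}xy$ and $[x,y,z]=[[x,y],z]$, and denote by
$\gamma_i$ the $i$th term of the lower central series of $G$.

\begin{prop}\label{p:camina}
Let $G$ be a finite $p$-group and $C$ an elementary abelian central subgroup
such that $(G,C)$ is a Camina pair. Then $|C|^2\le[G:C]$.
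\end{prop}

\begin{proof}
For $x\in G\setminus C$, let $B(x)$ be the subgroup
$\{g\in G:[x,g]\in C\}$. The map $g\mapsto[x,g]$ is a homomorphism
$B(x)\to C$ with kernel $C_G(x)$, and it is onto by hypothesis. Thus
\begin{equation}\label{e:index}
[B(x):C_G(x)]=|C|.
\end{equation}
We distinguish three cases. The first is contained in
\cite[Theorem 3.3]{lewis}, and we recall the short argument.

\smallskip
{\em Case 1: $x^p\notin C$ for some $x\in G$.}
If $g\in B(x)$, then $[x^p,g]=[x,g]^p=1$. Hence
\[ C\subset C_G(x)\subset B(x)\subset C_G(x^p)\subset B(x^p), \]
and it suffices to apply \eqref{e:index} to $x$ and to $x^p$.

\smallskip
{\em Case 2: $G/C$ has nilpotency class $\ell\ge3$.}
Here $\gamma_{\ell+1}\subset C$ and $\gamma_{\ell+2}=1$. Choose
$u\in\gamma_{\ell-1}$ and $v\in G$ such that $y=[u,v]\notin C$. Then $B(y)=G$,
so $[G:C_G(y)]=|C|$. As $[\gamma_\ell,\gamma_2]=1$, the subgroup $\gamma_2C$
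centralizes $y$, and so
\begin{equation}\label{e:top}
|C|\le [G:\gamma_2C].
\end{equation}
Next, consider the homomorphism
\[
G\longrightarrow (\gamma_2C/\gamma_3C)\times(\gamma_\ell C/C),
\qquad w\longmapsto([v,w],\,[u,w]).
\]
Let $w$ be in its kernel. Then $[v,w,u]\in[\gamma_3C,\gamma_{\ell-1}]=1$ and
$[w,u,v]\in[C,G]=1$. The Jacobi identity in the Lie ring
$\bigoplus_i\gamma_i/\gamma_{i+1}$ gives
\[ [u,v,w]\,[v,w,u]\,[w,u,v]\in\gamma_{\ell+2}=1, \]
so $w$ centralizes $y$. Since $\ell\ge3$, it follows that
\[
|C|=[G:C_G(y)]\le[\gamma_2C:\gamma_3C]\,[\gamma_\ell C:C]\le[\gamma_2C:C].
\]
Multiplying this by \eqref{e:top} gives the result.

\smallskip
{\em Case 3: $Q=G/C$ has exponent $p$ and class at most $2$.}
We claim that the set $Q$ has a structure of $\F_p$-vector space, with the
identity element as zero, and carries an alternating bilinear map
$\omega\colon Q\times Q\to C$ such that
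\begin{equation}\label{e:agree}
\omega(xC,yC)=[x,y]\qquad\text{whenever }[x,y]\in C.
\end{equation}

Assume this for the moment. Let $0\ne\lambda\in C^*$ and $x\notin C$. By
hypothesis there is $y$ with $[x,y]\in C\setminus\ker\lambda$, so
\eqref{e:agree} shows that $\lambda\circ\omega$ is non-degenerate. Thus
$\dim Q$ is even, and the Pfaffian of $\lambda\circ\omega$ is a homogeneous
polynomial in $\lambda$ of degree $\frac12\dim Q\ge1$ with no nontrivial zero
in $C^*$. By Chevalley's theorem, the number of variables of such a polynomial
is at most its degree. That is, $\dim C\le\frac12\dim Q$, as required.

It remains to prove the claim. If $p=2$, then $Q$ is abelian and the commutator
map will do. Let $p$ be odd. Since $\gamma_4=1$, the group $A=\gamma_2C$ is
abelian. We write it additively and note that it is uniquely $2$-divisible.
The triple commutator takes values in $C$, is a homomorphism in each variable,
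vanishes if one of its arguments is in $A$, and satisfies the Jacobi identity.
By Baer's construction \cite{baer}, a group of odd exponent $p$ and class at
most $2$ becomes an $\F_p$-vector space under the operation
$x\oplus x'=xx'[x,x']^{-1/2}$. We give $Q$ this structure. For $x,y\in G$ put
\[
b(x,y)=[x,y]-\tfrac12[x,y,x]-\tfrac12[x,y,y]\in A.
\]
(These are the first terms of the Lie bracket in the Lazard correspondence.
They involve no division by $3$, so $p=3$ is allowed.) The element $b(x,y)$
depends only on $xC$ and $yC$, and we have $b(x,x)=0$ and $b(y,x)=-b(x,y)$.
From $[xx',y]=[x,y]+[x',y]+[x,y,x']$ and the Jacobi identity we obtain
\[
b(xx',y)-b(x,y)-b(x',y)=\tfrac12\big([x,y,x']-[x',y,x]\big)
=\tfrac12[x,x',y].
\]
In particular, $b(ga,y)=b(g,y)+[a,y]$ for $g\in G$ and $a\in A$. Taking
$g=xx'$ and $a=-\frac12[x,x']$, we find that
\[ b(x\oplus x',y)=b(x,y)+b(x',y). \]
So $b$ is biadditive on $(Q,\oplus)$, and its values lie in the $\F_p$-vector
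space $A_0=\{a\in A:pa=0\}$, which contains $C$. Let $\omega$ be the
composition of $b$ with a linear projection of $A_0$ onto $C$. If $[x,y]\in C$,
then $b(x,y)=[x,y]$, and \eqref{e:agree} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:camina}]
By \cite{lewis}, $G$ is a $p$-group for some prime $p$. Choose $x\in G$ whose
image in $G/Z(G)$ is central of order $p$. Every $z\in Z(G)$ has the form
$[x,g]$, and then $z^p=[x^p,g]=1$. So Proposition~\ref{p:camina} applies with
$C=Z(G)$.
\end{proof}

From now on we use the notation of \S\ref{ss:filtration}.

\begin{cor}\label{c:even}
If $m$ is even, then $t_0\le k$.
\end{cor}

\begin{proof}
We may assume that $t_0>0$. Let $K$ be a complement to $D_1$ in $C^*$, and put
$\bar G=G/K^\perp$ and $\bar C=C/K^\perp$. Then $|\bar C|=p^{t_0}$ and
$[\bar G:\bar C]=p^{2k}$. If $\chi\in\Irr(\bar G)$ is nontrivial on $\bar C$,
then $\lambda_\chi\notin D_1$. So $\chi(1)^2=[\bar G:\bar C]$, and
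$\langle\chi,\chi\rangle=1$ forces $\chi$ to vanish outside $\bar C$. Hence
for $x\notin\bar C$ and $z\in\bar C$, all irreducible characters of $\bar G$
agree at $x$ and $xz$. Thus $(\bar G,\bar C)$ is a Camina pair, and
Proposition~\ref{p:camina} gives $t_0\le k$.
\end{proof}

\section{Commutators and conjugacy classes}\label{s:count}

\subsection{A weighted inequality}

The next result bounds a weighted count of the non-linear constituents of a
minimal faithful representation, independently of $r$. Put $\nu=2m-2k-1$.
Thus $\nu=m$ if $m$ is odd, and $\nu=m-1$ if $m$ is even.

\begin{prop}\label{p:weighted}
We have $t_0\le\nu$ and
\[ \sum_{j=0}^{k-1}\frac{t_j}{2^j}\le\nu+2-2^{2-k}. \]
\end{prop}

\begin{proof}
The commutator $[x,y]$ depends only on $xC$ and $yC$, so we may form
\[ T=\sum_{x,y\in G/C}[x,y]\in\Z[G]. \]
Following Frobenius, we compute its action in the irreducible representation
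with character $\chi$. The sum $\sum_{y\in G}y^{-1}xy$ acts as the scalar
$|G|\chi(x)/\chi(1)$, and $\sum_{x\in G}\chi(x)x^{-1}$ acts as $|G|/\chi(1)$.
So $T$ acts as
\[ p^{2m}/\chi(1)^2=p^{\nu+1+2e(\chi)}. \]
For fixed $x$, the commutator $[x,y]$ depends only on the coset $C_G(x)y$, and
$C_G(x)$ properly contains $C$. Hence all coefficients of $T$ are divisible by
$p$.

Let $G_j=G/D_j^\perp$, so that $G_0=G$. We view characters of $G_j$ as
characters of $G$, and write $\ord$ for the $p$-adic valuation. For
$0\le j\le k-1$ we shall construct an element $U_j\in\Z[G_j]$ and a function
$f_j\colon\{0,\dots,k\}\to\Z$ with the following properties.
\begin{enumerate}
\item[(i)] For each $\chi\in\Irr(G_j)$, the element $U_j$ acts as the scalar
$f_j(e(\chi))$ in the representation affording $\chi$.
\item[(ii)] $f_j(e)=0$ for $e\le j$, and $f_j(k)\ne0$.
\item[(iii)] Let $v_j=\ord f_j(k)$. Then
$\ord(f_j(e)-f_j(k))=v_j+2(e-j)$ for $j<e<k$.
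\end{enumerate}
For $j=0$ we take $U_0=T/p-p^\nu$ and $f_0(e)=p^\nu(p^{2e}-1)$. Here
$v_0=\nu$.

Suppose that $U_j$ and $f_j$ have been constructed. The kernel $N$ of
$G_j\to G_{j+1}$ has order $p^{t_j}$. If $\chi\in\Irr(G_j)$ is nontrivial on
$N$, then $\lambda_\chi\notin D_{j+1}$, so $e(\chi)\le j$ and $U_j$ acts as
zero. Therefore, for $z\in N$, the elements $zU_j$ and $U_j$ act in the same
way in every irreducible representation of $G_j$, and so they are equal. In
other words, the coefficients of $U_j$ are constant on the cosets of $N$. It
follows that the image of $U_j$ in $\Z[G_{j+1}]$ has the form $p^{t_j}W$ with
$W\in\Z[G_{j+1}]$. Applying the trivial character, for which $e=k$, we get
\begin{equation}\label{e:u}
u_j:=v_j-t_j\ge0.
\end{equation}
For $j=0$ this is the first assertion of the proposition.

Assume now that $j+1\le k-1$. By (ii), (iii) and \eqref{e:u}, the function
$g=p^{-t_j}f_j$ takes integer values. Set
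\[
U_{j+1}=W\big(W-g(j+1)\big),\qquad f_{j+1}(e)=g(e)\big(g(e)-g(j+1)\big).
\]
Property (i) is clear, as is the vanishing in (ii). Since $\ord g(k)=u_j$ and
$\ord(g(k)-g(j+1))=u_j+2$, we have $f_{j+1}(k)\neq0$ and
\begin{equation}\label{e:rec}
v_{j+1}=2u_j+2.
\end{equation}
For $j+1<e<k$ we have
\[
f_{j+1}(e)-f_{j+1}(k)=\big(g(e)-g(k)\big)\big(g(k)+g(e)-g(j+1)\big).
\]
The first factor has valuation $u_j+2(e-j)$. The second has valuation $u_j$,
because $g(e)\equiv g(k)\equiv g(j+1)$ modulo $p^{u_j+2}$. So the product has
valuation $v_{j+1}+2(e-j-1)$. This proves (iii) and completes the construction.

We can rewrite \eqref{e:rec} as
$2^{-j}t_j=2^{-j}(v_j+2)-2^{-j-1}(v_{j+1}+2)$. Summing over $0\le j\le k-2$
and adding $2^{1-k}t_{k-1}$ gives
\[
\sum_{j=0}^{k-1}\frac{t_j}{2^j}=\nu+2-2^{1-k}(u_{k-1}+2),
\]
and $u_{k-1}\ge0$ by \eqref{e:u}.
\end{proof}

\subsection{Counting conjugacy classes}

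When $m$ is odd and $t_0$ is close to $m$, we need one more restriction. Its
proof adapts to arbitrary $p$-groups the standard double count of vectors in
the radicals of a space of forms.

\begin{lem}\label{l:classes}
Let $m$ be odd and $1\le j\le k-1$. If $t_0+\dots+t_j>m$, then
$t_0\le 2j+1$.
\end{lem}

\begin{proof}
Put $q=p^m$. We know that $t_0\le m$, so the hypothesis allows us to choose a
subspace $L\subset D_1$ of dimension $m+1-t_0$ with $L\cap D_{j+1}=0$. Let $K$
be the sum of $L$ and a complement to $D_1$ in $C^*$. Then $\dim K=m+1$ and
$K\cap D_1=L$. The group $\bar G=G/K^\perp$ has order $pq^2$, and its central
subgroup $\bar C=C/K^\perp$ has order $pq$. Let $h$ be the number of conjugacy
classes of $\bar G$.

The centralizer of an element outside $\bar C$ has order at least $p^2q$, so
the class of this element has at most $q/p$ members. Hence
\[ h\ge pq+\frac{pq^2-pq}{q/p}=pq+p^2(q-1). \]
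On the other hand, $h$ is the number of $\chi\in\Irr(G)$ with
$\lambda_\chi\in K$. By \eqref{e:squares}, there are at most $q$ such
characters over $0$, exactly $p$ over each element of $K\setminus L$, and at
most $p^{2j+1}$ over each nonzero element of $L$. Hence
\[ h\le q+p(pq-1)+(|L|-1)(p^{2j+1}-p). \]
Comparing the two estimates, we obtain
\[ (p-1)(q-p)\le(p^{m+1-t_0}-1)(p^{2j+1}-p). \]
If $t_0\ge2j+2$, the right hand side is less than
$p^{m-2j-1}(p^{2j+1}-p)\le q-p$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

All the lower bounds in the theorem are given by Proposition~\ref{p:lower}.
For the upper bounds, let $G$ be any group of order $p^n$ whose centre has
rank $r$. By Corollary~\ref{c:even} for even $m$, and by
Proposition~\ref{p:weighted} for odd $m$, we have
\begin{equation}\label{e:t0}
t_0\le c.
\end{equation}

\subsection{Proof of part (a)}

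By Lemma~\ref{l:formula}, $\rdim(G)\le rp^k$, with equality if and only if
$t_0=r$. In view of \eqref{e:t0}, equality requires $r\le c$. When $r\le c$,
it is attained by Proposition~\ref{p:lower}.

\subsection{Proof of part (b)}

Here $p\ge3$, $m$ is odd and $r>m$. We must show that
$\rdim(G)\le mp^k+r-m$. If $t_0+\dots+t_{k-1}\le m$, this is immediate from
Lemma~\ref{l:formula}. So suppose that $t_0+\dots+t_{k-1}>m$, or equivalently
that $t_k<r-m$. Then $k\ge2$ by \eqref{e:t0}, and Lemma~\ref{l:classes} with
$j=k-1$ shows that
\[ \delta:=m-t_0\ge2. \]
For $a>0$ put $S_a=\sum_{j=1}^{k-1}t_ja^{-j}$. Proposition~\ref{p:weighted}
says that $S_2\le\delta+2-2^{2-k}$. We claim that $S_3\le\delta$.

Clearly $S_3\le\frac23S_2$. If $\delta\ge4$, this gives
$S_3\le\frac23(\delta+2)\le\delta$. If $k=2$, it gives
$S_3\le\frac23(\delta+1)\le\delta$. In the remaining case $k\ge3$ and
$\delta\le3$, so $t_0\ge4$. Lemma~\ref{l:classes} with $j=1$ then shows that
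$t_0+t_1\le m$, that is, $t_1\le\delta$. Since
$\frac13=\frac19+\frac49\cdot\frac12$ and $3^{-j}\le\frac49\cdot2^{-j}$ for
$j\ge2$, we get
\[
S_3\le\frac{t_1}{9}+\frac49S_2\le\frac{\delta}{9}+\frac49(\delta+2)
=\frac{5\delta+8}{9}\le\delta.
\]
This proves the claim. As $S_p\le S_3$, Lemma~\ref{l:formula} yields
\[ \rdim(G)=p^k(t_0+S_p)+t_k\le mp^k+t_k<mp^k+r-m. \]

\subsection{Proof of part (c)}

Put $P=p^k-1$ and $P'=p^{k-1}-1$. Then $cp^k+r-c=r+cP$ and $P\ge2P'$.
Lemma~\ref{l:formula} and \eqref{e:t0} give
\[ \rdim(G)-r\le t_0P+(r-t_0)P'\le cP+(r-c)P'. \]
Moreover, $p^{k-j}-1\le2^{1-j}P'$ for $1\le j\le k-1$. So
Proposition~\ref{p:weighted} and \eqref{e:t0} give
\[ \rdim(G)-r\le t_0P+2(\nu+2-t_0)P'\le cP+2(\nu+2-c)P'. \]
The number $2(\nu+2-c)$ equals $m+2$ for even $m$, and $4$ for odd $m$. This
completes the proof of Theorem~\ref{main}. \qed

\subsection{The maximum over all ranks}\label{ss:recover}

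We end by deducing \cite[Theorem 1]{ckr}. We may assume that $n\ge3$. The
right hand side of \eqref{e:basic} takes its largest value at $r=2$ if $n$ is
even, at $r=1$ if $n$ and $p$ are odd, and at $r=3$ if $n$ is odd and $p=2$.
In each case $n-r$ is even, so by Theorem~\ref{main}(a) this value is attained
by a group as soon as $n\ge3r$. The pairs $(p,n)$ that remain are listed
below. For each of them, every $M_p(n,r)$ is given by Theorem~\ref{main} or by
the abelian case $m\le1$.

\begin{center}
\vspace{0.1cm}
\begin{tabular}{|c|c|c|}
\hline
$(p,n)$ & $M_p(n,1),\dots,M_p(n,n)$ & maximum\\
\hline
$(2,3)$ & $2,\ 2,\ 3$ & $3$\\
\hline
$(2,4)$ & $2,\ 3,\ 3,\ 4$ & $4$\\
\hline
$(p,4)$, $p$ odd & $p,\ p+1,\ 3,\ 4$ & $p+1$\\
\hline
$(2,5)$ & $4,\ 4,\ 4,\ 4,\ 5$ & $5$\\
\hline
$(2,7)$ & $8,\ 8,\ 10,\ 7,\ 6,\ 6,\ 7$ & $10$\\
\hline
\end{tabular}
\vspace{0.1cm}
\end{center}

In the first two rows the maximum still equals
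$\max_r rp^{\lfloor(n-r)/2\rfloor}$. The last three rows are the exceptional
cases of \cite{ckr}.

\begin{rmk}
In the situation of Theorem~\ref{main}(b), the proof shows that $G$ attains
the maximum if and only if its minimal faithful representations have $m$
irreducible constituents of degree $p^k$ and $r-m$ of degree $1$. We do not
know whether part (b) remains true for $p=2$. By part (c), the formula is in
any case correct for $p=2$ up to an error of less than $2^{k+1}$.
\end{rmk}

\end{document}
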